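\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Crossing}{\mathrm{cr}}
\newcommand{\Diam}{\mathrm{Diam}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title[Crossing number and boundary slopes via trees]
{Crossing number and boundary slopes of Montesinos knots via actions on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ichihara and Mizushima that the boundary slope diameter of a Montesinos knot is at most twice its crossing number, with equality in the alternating case. The proof adds one crossing at a time and uses no classification of essential surfaces.
\end{abstract}

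\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$, with exterior $E(K)$ and \textit{crossing number} $\Crossing(K)$. A surface in $E(K)$ is \textit{essential} if it is incompressible and boundary-incompressible. As usual, for a one-sided surface this is required of the frontier of a regular neighborhood. The boundary curves of an essential surface have a common slope in $\mathbb{Q}\cup\{\infty\}$, called a \textit{boundary slope} of $K$. These slopes form a finite set \cite{H}, and $\Diam(K)$ denotes the largest difference between two of them other than $\infty$.

Our purpose is to give a simple proof of the following result.

\begin{theorem}[Main Theorem; Ichihara--Mizushima \cite{IM1}]
\label{Thm:Main}
Every Montesinos knot $K$ without $1/0$-tangles satisfies
\[
2\,\Crossing(K)\ge\Diam(K),
\]
with equality if $K$ is alternating.
\end{theorem}

The proof in \cite{IM1}, and a second one in \cite{IM2}, rest on Hatcher and Oertel's description of all essential surfaces by edgepath systems \cite{HO}. Both quote the two-bridge case from Mattman, Maybrun and Robinson \cite{MMR}, who use the classification of Hatcher and Thurston \cite{HT}. Some restriction on $K$ is necessary, since $\Diam(K)/\Crossing(K)$ is unbounded even among alternating knots \cite{IMNS}.

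We use none of these results, and two-bridge knots need no separate slope estimate. An essential surface enters the proof only through the action of the knot group on its dual tree. From the axes of the four meridians at the ends of a tangle we define a number which changes by at most $1$ when a crossing is added. Summing over the tangles bounds the slope. As in \cite{IM1}, minimal diagrams are supplied by Lickorish and Thistlethwaite \cite{LT}. The reverse inequality for alternating knots comes from checkerboard surfaces, as remarked in the introduction of \cite{IM1}.

Several ingredients have precedents. Axes of meridians in trees were studied for two-bridge knots by Ohtsuki \cite{Oh}, and recently by Curtis, Ebke and O'Connor \cite{CEO}. Reading the longitude from a coloring of a cut-open diagram is a familiar device; see \cite{E}. Splitting a slope into contributions of tangles goes back to \cite{HO}.

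Section 2 collects standard facts, and Section 3 contains the proof.

\section{Preliminary}

The ends of a tangle are named NW, SW, SE and NE. A \textit{rational diagram} is built from the crossingless $0$-tangle or $1/0$-tangle by attaching crossings one by one on the left, right, top or bottom. Such a crossing is \textit{ascending} if its overstrand runs from SW to NE, and \textit{descending} otherwise. Up to isotopy fixing the boundary, rational tangles are classified by their fractions \cite{C}, and attaching an ascending crossing on the left changes the fraction $R$ to $R+1$. The continued fraction of $R\in\mathbb{Q}$ with terms of one sign gives a rational diagram $D(R)$. If $R\ge0$, all of its crossings are ascending.

A \textit{Montesinos diagram} consists of rational diagrams with fractions $R_1,\dots,R_N\in\mathbb{Q}$, placed in a row. The right ends of each are joined to the left ends of the next, cyclically and without new crossings. The knots in Theorem \ref{Thm:Main} are those having such a diagram. We assume that $K$ is non-trivial, since otherwise $\Crossing(K)=\Diam(K)=0$.

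\subsection{Boundary slopes and trees}

We use the following elementary facts about trees; see \cite{CM,Ch}. An isometry $g$ either has a fixed point, or translates a unique line, its \textit{axis}, by a positive length. In the latter case, if $y$ is the point of the axis nearest to $x$, then $[y,gy]$ is the middle part of the segment $[x,gx]$.

The \textit{bridge} of two closed subtrees is their intersection if this is non-empty, and otherwise the shortest segment joining them. If $A$ and $B$ both meet a subtree $X$, then the bridge of $A\cap X$ and $B\cap X$ is the part of the bridge of $A$ and $B$ lying in $X$. In particular, $\dist(A,B)=\dist(A\cap X,B\cap X)$.

\subsubsection{The dual tree}

Let $G=\pi_1(E(K))$, with meridian $\mu$ and preferred longitude $\lambda$. Fix a boundary slope $r=m/q\ne\infty$.

\begin{lemma}
\label{Lem:Tree}
The group $G$ acts by isometries on a tree $T$ so that $\mu$ has translation length $1$ and $\lambda$ translates the axis of $\mu$ by $-r$.
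\end{lemma}

\begin{proof}
Take a two-sided essential surface $F$ of slope $r$. Let $T$ be the tree dual to its preimage $\widetilde F$ in the universal cover (see \cite{S}). A component of $\widetilde F$ meets each boundary plane in at most one line; this is the usual consequence of the loop theorem, applied to the double of $F$ in the double of $E(K)$. Hence a meridian meeting $\partial F$ minimally lifts to a line which crosses each component of $\widetilde F$ at most once. As $r\ne\infty$, this gives an axis for $\mu$, and we scale its translation length to $1$. Since $\lambda$ commutes with $\mu$, it translates this axis by some $t$. Finally, $\mu^m\lambda^q$ preserves a component of $\widetilde F$ and so fixes a point of $T$. Thus $m+qt=0$.
\end{proof}

\subsubsection{Labels}

A \textit{label} is an element $a\in G$ of translation length $1$, together with a unit-speed coordinate on its axis $A_a$, increasing in the direction of translation. Composing with the nearest-point projection to $A_a$ gives a function $p_a\colon T\to\mathbb{R}$ with
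\[
p_a(ax)=p_a(x)+1.
\]
The label $a^{-1}$ carries the function $-p_a$. For $k\in G$, the label $kak^{-1}$ carries $p_a\circ k^{-1}$.

A \textit{labeling} of a tangle diagram assigns a label to each oriented arc, subject to two rules. Reversing an arc inverts its label. A strand labeled $b$ which passes under an arc labeled $a$ emerges with the label $aba^{-1}$ at a negative crossing, and $a^{-1}ba$ at a positive crossing.

Let $D$ be a diagram of $K$ with writhe $w$, cut open at one point. Give its arcs their Wirtinger generators, starting with $\mu$. Choose $p_\mu$ on the first arc and propagate it along the knot to obtain a labeling. The total conjugation is by the inverse of the blackboard longitude $\lambda\mu^w$. Hence the last arc carries the function
\begin{equation}
\label{Eq:Cut}
p_\mu\circ(\lambda\mu^w)=p_\mu+w-r.
\end{equation}

\subsubsection{Pairs of labels}

The bridge of two labels means the bridge of their axes. Put
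\[
\pair{a,b}=\inf\{\,p_a(x)+p_b(x)\mid x\text{ lies on the bridge of $a$ and $b$}\,\}.
\]
This is symmetric and invariant under simultaneous conjugation. Call $a$ and $b$ \textit{coherent} if their axes share a segment of positive length on which their directions agree. In that case the infimum is taken at the initial point of the bridge, and is $-\infty$ if there is none. In all other cases $p_a+p_b$ is constant on the bridge.

The next lemma records the well-known picture of the axis of a product \cite{CM,Ch}.

\begin{lemma}
\label{Lem:Pair}
Let $a,b$ be labels, let $2\eta\ge0$ be the translation length of $ab$, and let $X$ be the axis or the fixed subtree of $ab$. Put $I_a=A_a\cap X$ and $I_b=A_b\cap X$.
\begin{enumerate}
\item If $\eta=0$, then $I_a=I_b\ne\emptyset$, and $p_a+p_b=\pair{a,b}$ on $X$.
\item If $\eta>0$, identify $X$ with $\mathbb{R}$ so that $ab$ acts by $x\mapsto x+2\eta$. Then $I_b$ is an interval of positive, possibly infinite, length, $I_a=I_b+\eta$, and both axes run along $X$ in the positive direction.
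\item If $\eta=1$, then $I_b$ has length at least $1$. If $\eta>1$, then $\sup_Xp_a+\sup_Xp_b=\pair{a,b}+1$.
\item If $a$ and $b$ are coherent, then $\eta=1$ and their bridge lies in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $ab$ fixes $x$, then $[x,bx]=[x,a^{-1}x]$. Comparing middle parts shows that $x$ has the same nearest point $y$ on both axes, and that $by=a^{-1}y$. So $y\in X$, and the axes share a unit segment with opposite directions. This proves (1). Conversely, such a unit segment gives a fixed point of $ab$.

For $\eta>0$ three configurations remain. In each we give a path from a point $b^{-1}x$ to its image $ax$ under $ab$. Its translates join without backtracking, because the turn at $ax$ is the $a$-image of the turn at $x$ into $A_b$, coming from the bridge in (i) and from $A_a$ in (ii) and (iii). They therefore form $X$.

(i) The axes are disjoint, with bridge from $x\in A_b$ to $y\in A_a$. The path runs through $b^{-1}x,x,y,ay,ax$. Thus $\eta=1+\dist(x,y)>1$, $I_b=[b^{-1}x,x]$ and $I_a=[y,ay]$. The two suprema are $p_b(x)$ and $p_a(y)+1$.

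(ii) The axes have opposite directions on $A_a\cap A_b=[x,y]$, which $a$ directs from $x$ to $y$, and $0<\dist(x,y)<1$. The path runs through $b^{-1}x,y,ax$. Thus $\eta=1-\dist(x,y)<1$, $I_b=[b^{-1}x,y]$ and $I_a=[y,ax]$.

(iii) The labels are coherent, or their axes meet in one point. For any $x\in J=A_a\cap A_b$, take the path through $b^{-1}x,x,ax$. Thus $\eta=1$, $I_b\supset J+[-1,0]$ and $I_a\supset J+[0,1]$. These inclusions are equalities, since $I_b\cap I_a=J$ and $I_a\cap(I_b+2)=aJ=J+1$.
\end{proof}

\subsection{Crossing number of a Montesinos knot}

Reduced alternating diagrams realize the crossing number \cite[Chapter 5]{L}. We also need the following.

\begin{theorem*}[{\cite[Theorem 10]{LT}}]
Let $N\ge3$ and let $R_1,\dots,R_N$ be non-integral. Suppose that they all have the same sign, or that $|R_i|<1$ for all $i$. Then the Montesinos diagram formed from $D(R_1),\dots,D(R_N)$ realizes the crossing number.
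\end{theorem*}

\begin{proposition}
\label{Prop:Minimal}
A knot $K$ as in Theorem \ref{Thm:Main} has a Montesinos diagram with $\Crossing(K)$ crossings in which $|R_i|\le1$ for all $i$.
\end{proposition}

\begin{proof}
Absorb integral tangles into their neighbors. If $N\le2$, then $K$ is two-bridge, and the closure of a single $D(R)$ is a reduced alternating diagram of it. If $N\ge3$, then whenever $|R_i|>1$ and some $R_j$ has the opposite sign, flype a half twist from the $i$-th tangle to the $j$-th. This lowers $\sum\lfloor|R_i|\rfloor$, so eventually the theorem above applies. In the minimal diagram so obtained, the integer part of each fraction is a horizontal row of crossings. Regard each of these crossings as a separate $\pm1$-tangle.
\end{proof}

\section{Proof of the main theorem}

We first estimate the contribution of one rational tangle to $w-r$, and then add up the estimates.

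\subsection{Number of crossings and labels of a rational tangle}

Orient the ends of a labeled tangle outward. Their labels, in the order NW, SW, SE, NE, form a quadruple $Q=(a,b,c,d)$ with $abcd=1$ in $G$. For any such quadruple put
\[
V=\pair{a,b}+\pair{c,d},\qquad H=\pair{a,d}+\pair{b,c},
\]
\[
\tau=\max\{V,H\},\qquad \delta=\dist(A_a,A_c)-\dist(A_b,A_d).
\]
A quarter turn of the tangle permutes $Q$ cyclically. It preserves $\tau$ and changes the sign of $\delta$.

Let $X$ and $\eta$ be as in Lemma \ref{Lem:Pair}. Since $cd=(ab)^{-1}$, that lemma applies to both $(a,b)$ and $(c,d)$. So each of the four axes $A_j$ meets $X$, in a set $I_j$. If $\eta>0$, then on $X=\mathbb{R}$ we have
\[
I_a=I_b+\eta,\qquad I_d=I_c+\eta.
\]
In this case $p_j|_X$ is constant on each side of $I_j$, and on $I_j$ it agrees with an affine function $\ell_j\colon\mathbb{R}\to\mathbb{R}$. The slope of $\ell_j$ is $1$ for $j=a,b$ and $-1$ for $j=c,d$. We then put
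\[
L=\sum_j\ell_j,\qquad U=\sum_j\sup_Xp_j,\qquad f(s)=\dist(I_b+s,I_c).
\]
Here $L$ is a constant. The function $f$ is convex, being the distance from $s$ to the interval $I_c-I_b$. The values $V=-\infty$ and $U=+\infty$ are allowed.

\begin{lemma}
\label{Lem:Formula}
If $\eta=0$, then $\tau=V$ and $\delta=0$. If $\eta>0$, then
\[
\tau=\max\{V,\min\{L,U\}\},\qquad \delta=f(\eta)-f(-\eta),
\]
and $L\le U$ unless $\sup I_b<\inf I_c$.
\end{lemma}

\begin{proof}
Distances between the axes can be measured in $X$, which gives the values of $\delta$. Choose $x\in X$ on the bridge of $b$ and $c$. If $\eta=0$, then $x$ also lies on the bridge of $a$ and $d$, so $H\le\sum_jp_j(x)=V$ by Lemma \ref{Lem:Pair}(1).

If $\eta>0$, then $x+\eta$ lies on the bridge of $a$ and $d$, so
\[
H\le h:=p_b(x)+p_c(x)+p_a(x+\eta)+p_d(x+\eta).
\]
Replacing each $p_j$ by $\ell_j$ turns $h$ into $L$. There are three positions of the intervals.
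\begin{itemize}
\item $I_b\cap I_c$ has positive length. Then neither $(b,c)$ nor $(a,d)$ is coherent, and $H=h=L\le U$.
\item $\sup I_b\le\inf I_c$. Each term of $h$ is the supremum of its function on $X$, so $h=U\le L$, with equality if the intervals touch. If they touch, the two axes in each of the pairs $(b,c)$ and $(a,d)$ reach the point of contact from opposite sides, so a coherent overlap can only begin there. Hence $H=h$, whether or not they touch.
\item $\sup I_c\le\inf I_b$. Each term of $h$ is the infimum of its function on $X$, and $L\le h$. By Lemma \ref{Lem:Pair}(4), the infima defining $\pair{a,b}$ and $\pair{c,d}$ can be taken within $X$. Hence $h\le V$.
\end{itemize}
Thus $H=\min\{L,U\}$ in the first two cases, while in the third both $H$ and $L$ are at most $h\le\min\{V,U\}$.
\end{proof}

We can now prove the key lemma.

\begin{lemma}
\label{Lem:Key}
A labeled rational diagram with $n$ crossings satisfies $\tau\le n$. If its fraction $R$ is a non-negative rational number, it also satisfies $\delta\ge0$.
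\end{lemma}

\begin{proof}
The $0$-tangle has $Q=(a,b,b^{-1},a^{-1})$. Here $\delta=H=0$, and $V$ is the infimum minus the supremum of $p_a+p_b$ on the bridge, so $\tau=0$. By a quarter turn, $\tau=\delta=0$ for the $1/0$-tangle too.

Attaching an ascending crossing on the left replaces a quadruple $Q=(a,b,c,d)$ by $Q'=(aba^{-1},a,c,d)$, which has the same $X$ and $\eta$. We claim that
\begin{equation}
\label{Eq:Step}
|\tau'-\tau|\le1,\qquad \delta'\ge\delta.
\end{equation}
Conjugation by $a^{-1}$ takes the first two functions of $Q'$ to $p_b$ and $p_a+1$. So $V'=V+1$, which settles the case $\eta=0$.

Let $\eta>0$. Since $a^{-1}=b(ab)^{-1}$, the function $p_b\circ a^{-1}$ which replaces $p_b$ is given on $X$ by $x\mapsto p_b(x-2\eta)+1$. Therefore
\begin{equation}
\label{Eq:Change}
U'=U+1,\qquad L'=L+1-2\eta,\qquad \delta'=f(2\eta)-f(0).
\end{equation}
Convexity of $f$ gives $\delta'\ge\delta$. If $\eta\le1$, each of $V$, $L$, $U$ is shifted by at most $1$, and hence so is $\tau$. If $\eta>1$, then $U=V+2$ by Lemma \ref{Lem:Pair}(3), so
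\[
\tau=V+\max\{0,\min\{L-V,2\}\}.
\]
The first term rises by $1$, and the second falls by an amount between $0$ and $2$. This proves (\ref{Eq:Step}).

Attaching a descending crossing on the left is the inverse operation on quadruples. A quarter turn exchanges the two kinds of crossing, preserves $\tau$ and changes the sign of $\delta$. Consequently, on all four sides, any crossing changes $\tau$ by at most $1$, and an ascending crossing does not decrease $\delta$. Induction gives $\tau\le n$, and also $\delta\ge0$ for every labeling of $D(R)$ with $R\ge0$. Finally, $\delta$ depends only on the four group elements at the ends, and the Wirtinger presentation carries a labeling to any diagram of the same tangle without changing these. So $\delta\ge0$ for every diagram with fraction $R\ge0$.
\end{proof}

\subsection{Crossing number and diameter}

\subsubsection{General case}

We obtain the inequality in the refined form found in \cite{IM2}.

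\begin{proposition}
\label{Prop:Bound}
Let $D$ be a Montesinos diagram of $K$ with $n$ crossings and writhe $w$, in which $|R_i|\le1$ for all $i$. Then every boundary slope $r\ne\infty$ satisfies $|w-r|\le n$.
\end{proposition}

\begin{proof}
By taking mirror images, it suffices to show that $w-r\le n$. Cut $D$ on an arc joining the last tangle to the first, and label it as in Section 2. Let the $i$-th tangle have $n_i$ crossings and quadruple $(a_i,b_i,c_i,d_i)$, with indices modulo $N$. In $G$ we have $d_i=a_{i+1}^{-1}$ and $c_i=b_{i+1}^{-1}$. Hence $a_ib_i=a_{i+1}b_{i+1}$, and all the tangles have the same $X$ and $\eta$. By (\ref{Eq:Cut}), the $2N$ functions
\begin{equation}
\label{Eq:Glue}
p_{d_i}+p_{a_{i+1}},\qquad p_{c_i}+p_{b_{i+1}}
\end{equation}
all vanish, except for the one at the cut, which is the constant $w-r$.

Suppose that $\eta\ne1$. The pairs $(c_i,d_i)$ and $(a_{i+1},b_{i+1})$ have the same bridge and are not coherent. So $\pair{c_i,d_i}$ and $\pair{a_{i+1},b_{i+1}}$ can be evaluated at a common point. By (\ref{Eq:Glue}) and Lemma \ref{Lem:Key},
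\[
w-r=\sum_iV_i\le\sum_i\tau_i\le\sum_in_i=n.
\]

Suppose that $\eta=1$. The functions $\ell_j$ have the same pairwise sums as in (\ref{Eq:Glue}), so $w-r=\sum_iL_i$. It is enough to show that $L_i\le U_i$, for then $L_i\le\tau_i\le n_i$ by Lemmas \ref{Lem:Formula} and \ref{Lem:Key}. If this fails for some tangle, its intervals satisfy $\sup I_b<\inf I_c$, so that $f(0)>0$. Both intervals have length at least $1$, whence
\[
f(2)=\max\{f(0)-2,0\}<f(0).
\]
By (\ref{Eq:Change}), attaching an ascending crossing on the left gives a labeled tangle with $\delta<0$. Its fraction is $R_i+1\ge0$, contrary to Lemma \ref{Lem:Key}.
\end{proof}

Applied to the diagram of Proposition \ref{Prop:Minimal}, this gives $\Diam(K)\le2\,\Crossing(K)$.

\subsubsection{Alternating case}

Let $K$ have a reduced alternating diagram with $n_+$ positive and $n_-$ negative crossings. Its two checkerboard surfaces are essential \cite{A,Oz}, and their slopes are $2n_+$ and $-2n_-$ (see \cite{FKP}). Hence
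\[
\Diam(K)\ge2(n_++n_-)\ge2\,\Crossing(K).
\]
This completes the proof of Theorem \ref{Thm:Main}. \qed

\end{document}
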